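\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\Large \bf Optical Filters for the O(3,3) Transformations\\[1mm]
of Coupled Oscillators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{abstract}
It is shown that a non-canonical transformation of quantum oscillators,
which requires a coupling to a bath, can be undone by filters whenever the
noise from the bath lies below the uncertainty limit. On a generic
finite-dimensional subspace of input states, filters acting on the
oscillators alone approximate every linear operation on the oscillators and
the bath together, at the price of a small probability of success. This
noise limit is shown to be exact for one oscillator and for all
phase-insensitive couplings. Every $O(3,3)$ transformation of two coupled
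oscillators has a realization of this kind, except time reversal and its
products with canonical transformations.
\end{abstract}

\section{Introduction}\label{intro}

A set of physical operations deserves to be called a group only if its
operations can be undone. Kim discussed two places outside relativity where
a Lorentz group occurs, and they behave quite differently in this
respect.\cite{kim96} The first is the group $SL(2,c)$ of polarization
filters. An attenuator can be undone by a second attenuator, if we accept a
weaker beam. The second is the group $SL(4,r)$, locally isomorphic to
$O(3,3)$, acting on the phase space of two coupled oscillators.\cite{hkn95}
Five of its fifteen generators are not canonical. One of them expands the
phase space of one oscillator and contracts that of the other. Kim noted the
conflict with the uncertainty principle and left it as a problem.

Part of the answer has since become standard. A rescaling of the Wigner
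function is not by itself a physical operation.\cite{bw95,dgl07,dmgh15} It
becomes one when the oscillators are coupled to a bath which is not
observed, and the least noise the bath must add is known.\cite{cegh08} Kim
and Noz assigned the five extra generators to this ``rest of the
universe.''\cite{kn12} But the oscillators are then entangled with the bath,
and we have lost the inverse. Gaussian operations cannot correct this
noise.\cite{nfc09}

It is natural to try filters. Mi\v{c}uda {\it et al.}\cite{mic12} and
Blandino {\it et al.}\cite{bla16} showed that they remove, to any accuracy,
the effect of loss into a bath at zero temperature. For thermal noise there
are codes\cite{gkp01} and heralded schemes\cite{teo24,shr26} which reduce
the error. As far as we know, none of them makes the error arbitrarily small
for a single oscillator exposed once to a fixed thermal noise.

In this report, we shall show that filters can do this, and can also leave
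the bath in a pure state of our choice. The condition is that the covariance
matrix of the added noise should violate the uncertainty relation. The input
has to belong to a subspace, which we call a code, and a generic code will
do. This leads to a complete list of the linear transformations of phase
space, for any number of oscillators, which can be realized in this way.

In Sec.~\ref{codes}, we construct the codes and the filters. In
Sec.~\ref{bogo}, it is shown that the Bogoliubov transformation gives the
matching impossibility result for the standard classes of couplings, and the
elements of the $O(3,3)$ group are then classified. In Sec.~\ref{lorentz},
we use the Lorentz boost to reach a higher noise level, when a second filter
is allowed before the coupling.

\section{Construction of Universal Codes from Coupled
Oscillators}\label{codes}

Reeh and Schlieder found that local operators acting on the vacuum of a
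field theory approximate every state.\cite{rs61} Clifton {\it et al.} used
Baire's theorem to show that this property is generic among the states of
infinite-dimensional composite systems.\cite{cli98} These results concern
one known state. We need one operator which works for a whole subspace of
unknown states, and we may use only the states which the given coupling
produces.

Let us consider $N$ oscillators, with Hilbert space $\Hs$ and variables
$R=(x_1,p_1,\ldots,x_N,p_N)^T$ satisfying $[R_j,R_k]=iJ_{jk}$. We couple
them by a linear canonical transformation to bath oscillators in a Gaussian
state. Then $R$ becomes $XR+Z$, where $X$ is a real matrix and $Z$ is a
Gaussian noise with mean zero and covariance matrix $Y\geq0$. We assume
throughout that $X$ is invertible. The density matrix $\rho$ becomes
$\Phi(\rho)$, with
\begin{equation}\label{char}
\Tr\bigl[\Phi(\rho)e^{i\xi\cdot R}\bigr]
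=\Tr\bigl[\rho\,e^{i(X^T\xi)\cdot R}\bigr]\,e^{-\xi^TY\xi/2}.
\end{equation}
Such a coupling exists if and only if\,\cite{cegh08}
\begin{equation}\label{cp}
Y+\frac{i}{2}\left(J-XJX^T\right)\geq0 ,
\end{equation}
and we then call $(X,Y)$ a realization of $X$. This is different from the
uncertainty relation
\begin{equation}\label{ur}
Y+\frac{i}{2}J\geq0 ,
\end{equation}
which the noise need not obey, because the components of $Z$ are not
canonical variables. For one oscillator, Eq.(\ref{cp}) reads
$\det Y\geq(1-\det X)^2/4$, while Eq.(\ref{ur}) reads $\det Y\geq1/4$.

After the bath is purified, the coupling is an isometry $V$ from $\Hs$ into
the product of $\Hs$ and the bath space. For $f,g\in\Hs$ and a bath vector
$e$, we write
\begin{equation}
T(f,g)=(\langle f|\otimes1)Vg,\qquad K_eg=(1\otimes\langle e|)Vg .
\end{equation}
Let $\Es$ be the closed span of all $T(f,g)$. It is the part of the bath
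space which the coupling reaches, and $V$ maps $\Hs$ into $\Hs\otimes\Es$.
By the uniqueness of the minimal Stinespring dilation, $(X,Y)$ determines
$V$ up to a unitary transformation of $\Es$. If we write $\Phi(g)$ for
$\Phi(|g\rangle\langle g|)$, then
\begin{equation}\label{basic}
\|T(f,g)\|^2=\langle f|\Phi(g)|f\rangle,\qquad
\langle e|T(f,g)\rangle=\langle f|K_eg\rangle ,
\end{equation}
and the Schwarz inequality gives
\begin{equation}\label{dom}
|K_eg\rangle\langle K_eg|\leq\|e\|^2\,\Phi(g).
\end{equation}

A filter is a bounded operator $F$ on $\Hs$. The operator $F/\|F\|$
describes one outcome of a measurement, and the constant factor affects only
the probability of that outcome, as it affects only the intensity for a
Jones matrix. We call a finite-dimensional subspace $C\subset\Hs$ a
{\it universal code} if, for every linear map $L:C\to\Hs\otimes\Es$, there
are filters $F_m$ with
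\begin{equation}\label{univ}
(F_m\otimes1)V\psi\longrightarrow L\psi\qquad\mbox{for all }\psi\in C .
\end{equation}
The choice $L\psi=\psi\otimes e$ undoes the coupling and leaves the bath in
the state $e$.

For an $n$-tuple ${\bf g}=(g_1,\ldots,g_n)$ of vectors in $\Hs$, let us
introduce the closed subspace
\begin{equation}
S({\bf g})=\mbox{closure of }
\bigl\{\bigl(T(f,g_1),\ldots,T(f,g_n)\bigr):f\in\Hs\bigr\}\subset\Es^n .
\end{equation}
Then ${\bf g}$ is a basis of a universal code if and only if
$S({\bf g})=\Es^n$. To see this, fix an orthonormal basis
$|1\rangle,|2\rangle,\ldots$ of $\Hs$. If $S({\bf g})=\Es^n$, the $g_j$ are
linearly independent. We approximate each $Lg_j$ by a finite sum
$\sum_k|k\rangle\otimes e_{kj}$, choose $f_k$ with $T(f_k,g_j)$ close to
$e_{kj}$ for all $j$, and use the finite-rank filter
\begin{equation}\label{filter}
F=\sum_k|k\rangle\langle f_k| .
\end{equation}
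Conversely, we take $Lg_j=|1\rangle\otimes e_j$ and
$f=F_m^\dagger|1\rangle$.

Let us now assume that Eq.(\ref{ur}) fails. Then there is a vector
$\zeta=u+iv$, with $u$ and $v$ real, for which
\begin{equation}\label{uv}
\zeta^\dagger\Bigl(Y+\frac{i}{2}J\Bigr)\zeta=u^TYu+v^TYv-u^TJv<0 .
\end{equation}
We normalize it so that $u^TJv=1$. The product of $u^TYu$ and $v^TYv$ is
then less than $1/4$. After replacing $(u,v)$ by $(cu,v/c)$ with a suitable
$c>0$, we can find $a>1$ such that both numbers are less than $1/(2a)$. The
operators $q=u\cdot R$ and $p=v\cdot R$ form a canonical pair.

We shall use Hardy's uncertainty principle in the form given by Cowling and
Price.\cite{har33,cp83} If $a>1$, and if both
$\int|\phi(x)|^2e^{ax^2}dx$ and $\int|\hat\phi(k)|^2e^{ak^2}dk$ are finite,
where $\hat\phi$ is the momentum wave function, then $\phi=0$. A canonical
transformation brings $(q,p)$ to $(x_1,p_1)$, and we can take the inner
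product with an arbitrary state of the other oscillators. Hence the domains
of $e^{aq^2/2}$ and $e^{ap^2/2}$ in $\Hs$ have only the zero vector in
common.

Let $D_u$ be the space of Schwartz wave functions with bounded support in
the variable $(X^Tu)\cdot R$, and define $D_v$ likewise. Each of these
variables is a position coordinate in some canonical frame, so $D_u$ and
$D_v$ are both dense in $\Hs$ and in the Schwartz space. Let $g\in D_u$.
According to Eq.(\ref{char}), the distribution of $q$ in $\Phi(g)$ is the
convolution of a measure of bounded support with a Gaussian of variance
$u^TYu<1/(2a)$. Thus $\Tr[\Phi(g)e^{aq^2}]$ is finite. By Eq.(\ref{dom}),
every $K_eg$ lies in the domain of $e^{aq^2/2}$. In the same way, for
$g'\in D_v$, every $K_eg'$ lies in the domain of $e^{ap^2/2}$.

Next, take ${\bf g}\in D_u^n$ and ${\bf g}'\in D_v^n$, and join them into a
$2n$-tuple. By Eq.(\ref{basic}), a vector $({\bf e},{\bf e}')$ is orthogonal
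to $S({\bf g},{\bf g}')$ exactly when
\begin{equation}
\sum_jK_{e_j}g_j=-\sum_jK_{e'_j}g'_j .
\end{equation}
The two sides lie in the two domains just considered, so both vanish. This
says that ${\bf e}\perp S({\bf g})$ and ${\bf e}'\perp S({\bf g}')$.
Therefore $S({\bf g},{\bf g}')=S({\bf g})\oplus S({\bf g}')$. Since $T(f,g)$
is linear in $g$, we obtain
\begin{equation}\label{add}
S({\bf g}+\epsilon{\bf g}')\supset S({\bf g})+S({\bf g}')
\qquad\mbox{for every }\epsilon\neq0 .
\end{equation}

We use this relation twice. First, let $\Sigma\subset\Es^n$ be the closure
of the union of all $S({\bf g})$. Since $T$ is continuous, the same $\Sigma$
results if ${\bf g}$ is restricted to $D_u^n$, or to $D_v^n$. By
Eq.(\ref{add}), $\Sigma$ is closed under addition, and it is thus a closed
linear subspace. It contains every vector $(0,\ldots,T(f,g),\ldots,0)$.
Hence $\Sigma=\Es^n$.

Second, fix ${\bf e}\in\Es^n$ and $\delta>0$, and consider the set $O$ of
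tuples ${\bf g}$ for which the distance from ${\bf e}$ to $S({\bf g})$ is
less than $\delta$. It is open, because a vector $f$ which achieves this for
${\bf g}$ does so for nearby tuples. It is not empty, because
$\Sigma=\Es^n$. It therefore contains some ${\bf g}'\in D_v^n$. By
Eq.(\ref{add}), it then contains ${\bf g}+\epsilon{\bf g}'$ for all
${\bf g}\in D_u^n$ and all $\epsilon\neq0$. Thus $O$ is dense. Let ${\bf e}$
run through a countable dense set, and let $\delta=1,1/2,1/3,\ldots$. The
intersection of these open sets consists of the tuples with
$S({\bf g})=\Es^n$, and it is dense by Baire's theorem. A dense countable
intersection of open sets is what we mean by a generic set. The argument
holds equally in $\Hs$ and in the Schwartz space.

We can also encode all of $\Hs$ at once. The displacement operators $D(r)$
tend weakly to zero as $|r|\to\infty$, and
$\Phi(D(r)g)=D(Xr)\Phi(g)D(Xr)^\dagger$. Hence $(F\otimes1)VD(r)g\to0$ for
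every finite-rank $F$, while $D(r)g$ becomes orthogonal to any given finite
set of vectors. Fix a unit vector $e\in\Es$, and let $P_m$ project on
$|1\rangle,\ldots,|m\rangle$. Suppose that orthonormal vectors
$g_1,\ldots,g_n$ and finite-rank filters $F_1,\ldots,F_n$ satisfy
\begin{equation}\label{induct}
\sum_{j=1}^n\bigl\|(F_m\otimes1)Vg_j-P_m|j\rangle\otimes e\bigr\|^2
<\frac{1}{m},\qquad m=1,\ldots,n .
\end{equation}
By the preceding remark, we can append a unit vector $g_{n+1}$, orthogonal
to the others, without spoiling these strict inequalities. We then move each
$g_j$ by less than $2^{-n}$, still keeping the inequalities, so that the
vectors become an orthonormal basis of a universal code. This is possible
because the Gram--Schmidt process is continuous and preserves the span.
Universality now provides $F_{n+1}$. Starting from $n=0$, each $g_j$
converges, and $W|j\rangle=\lim g_j$ defines an isometry. By
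Eq.(\ref{induct}), the operator
$\psi\mapsto(F_m\otimes1)VW\psi-P_m\psi\otimes e$ has norm at most
$m^{-1/2}$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Let $(X,Y)$ be a realization, for any
number of oscillators, whose noise violates Eq.(\ref{ur}). For every $n$, a
generic $n$-tuple of wave functions spans a universal code. The same is true
of a generic $n$-tuple of Schwartz functions, all of whose energy moments
are finite. Moreover, for every unit vector $e\in\Es$, there are an isometry
$W$ of $\Hs$ into itself and filters $F_m$ such that
$(F_m\otimes1)VW\psi\to\psi\otimes e$ for all $\psi\in\Hs$.}
\medskip

In particular, $F_m\Phi(W\rho W^\dagger)F_m^\dagger$ tends to $\rho$ in the
trace norm for every density matrix $\rho$.

\section{Bogoliubov Transformation and the O(3,3) Group}\label{bogo}

It is well known that a noisy one-oscillator channel can be factored into an
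attenuator followed by an amplifier.\cite{gar12} Here we need a
factorization in which the amplifier comes first and has gain two. We also
use the notion of a common positive part of two operators, whose absence
Ando called mutual singularity.\cite{ando76}

Suppose that $\Phi(g_1)\geq\sigma$ and $\Phi(g_2)\geq\sigma$ for some
$\sigma\geq0$, and that $S(g_1,g_2)=\Es^2$. For any $f$, we can choose $f_m$
with $T(f_m,g_1)\to0$ and $T(f_m,g_2)\to T(f,g_2)$. By Eq.(\ref{basic}),
\begin{equation}
\sigma^{1/2}f_m\to0,\qquad\sigma^{1/2}(f-f_m)\to0 ,
\end{equation}
so that $\sigma=0$. Thus, if every two outputs have a nonzero common part,
there is no universal code of dimension two. There is then no larger one,
since a subspace of a universal code is universal.

Let us work in the Bargmann representation,\cite{barg61} where a state is an
entire function $g(z)$ of $N$ variables, square integrable with the weight
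$\pi^{-N}e^{-|z|^2}$. We put $g^*(z)=\overline{g(\bar z)}$. The Bogoliubov
transformation $a_j\to\sqrt G\,a_j+\sqrt{G-1}\,b_j^\dagger$ of the
annihilation operators, with the bath oscillators $b_j$ in their ground
states, has $X=\sqrt G\,I$ and $Y=(G-1)I/2$. With $s$ for the bath
variables, it takes the form
\begin{equation}\label{amp}
(Vg)(z,s)=G^{-N/2}\exp\Bigl(\sqrt{1-1/G}\;z\cdot s\Bigr)\,
g\bigl(z/\sqrt G\bigr).
\end{equation}
When $G=2$, this gives
\begin{equation}
(K_eg)(z)=2^{-N/2}\,e^*\bigl(z/\sqrt2\bigr)\,g\bigl(z/\sqrt2\bigr),
\end{equation}
which is symmetric in $e^*$ and $g$. For any two unit vectors $g_1$ and
$g_2$, we therefore have
\begin{equation}
h=K_{g_2^*}\,g_1=K_{g_1^*}\,g_2 ,
\end{equation}
and $h\neq0$ because it is a product of nonzero entire functions. If
$\Phi_2$ denotes this amplifier, Eq.(\ref{dom}) shows that
$|h\rangle\langle h|$ is a common part of $\Phi_2(g_1)$ and $\Phi_2(g_2)$.

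If $\Phi=\Phi'\circ\Phi_2$ for another channel $\Phi'$, then $\Phi'(h)$ is a
nonzero common part of $\Phi(g_1)$ and $\Phi(g_2)$. By Eq.(\ref{char}), we
can take for $\Phi'$ the pair $(X/\sqrt2,\,Y-XX^T/4)$, provided that it
satisfies Eq.(\ref{cp}). This condition is
\begin{equation}\label{fact}
M=Y+\frac{i}{2}J-\frac14X(I+iJ)X^T\geq0 .
\end{equation}
There are two cases in which it follows from Eq.(\ref{cp}) and
Eq.(\ref{ur}).

In the first case, $XJX^T=\kappa J$ for a real number $\kappa$. This always
holds for one oscillator, with $\kappa=\det X$. Canonical transformations
before and after the coupling are unitary, and do not affect the existence
of universal codes. Since Eq.(\ref{ur}) makes $Y$ positive definite,
Williamson's theorem allows us to arrange that
$Y={\rm diag}(\mu_1,\mu_1,\ldots,\mu_N,\mu_N)$. By a transformation of the
input, we can then make $X/\sqrt{|\kappa|}$ the identity if $\kappa>0$, or
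the time reversal $p_j\to-p_j$ if $\kappa<0$. The eigenvalues of $M$ are now
$\mu_j-|\kappa|/4\pm(2-\kappa)/4$. They are nonnegative exactly when
\begin{equation}
\mu_j\geq\frac{|\kappa|+|2-\kappa|}{4}
=\frac12\max\bigl(1,\,|1-\kappa|\bigr),
\end{equation}
and these two lower bounds are Eq.(\ref{ur}) and Eq.(\ref{cp}).

In the second case, the coupling is phase insensitive, which means that $X$
and $Y$ commute with $J$. Then $X^T$ also commutes with $J$. On the
eigenspace $iJ=-1$, we have $M=Y-I/2$, which is nonnegative by
Eq.(\ref{ur}). On the eigenspace $iJ=1$, we have $M=Y+(I-XX^T)/2$, which is
nonnegative by Eq.(\ref{cp}). Together with Result 1, this gives the exact
threshold.

\medskip\noindent{\bf Result 2.} {\it Suppose that $N=1$, or more generally
that $XJX^T$ is a multiple of $J$, or that the coupling is phase
insensitive. A universal code of dimension at least two exists if and only
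if the noise violates Eq.(\ref{ur}). If one exists, then generic codes of
every finite dimension are universal.}
\medskip

Thus the threshold for one oscillator is $\det Y<1/4$. Let a second
oscillator, with mean thermal excitation $\bar n$, serve as the bath. For a
Bogoliubov transformation with $G=\cosh^2r$, and for a rotation by an angle
$\theta$ with $\cos\theta\neq0$, the conditions are respectively
\begin{equation}
(2\bar n+1)\sinh^2r<1,\qquad(2\bar n+1)\sin^2\theta<1 .
\end{equation}

Let us next fix $X$ and ask whether some realization of it has universal
codes. Put $\Delta=J-XJX^T$. It is enough to find real vectors with
\begin{equation}\label{pair}
u^TJv=1,\qquad|u^T\Delta v|<1 .
\end{equation}
Indeed, complete $u,v$ to a basis, and let the quadratic form $Y$ have the
matrix ${\rm diag}(\mu,\mu,\Lambda,\ldots,\Lambda)$ in this basis, with
$|u^T\Delta v|/2<\mu<1/2$. The leading two-by-two block of $Y+i\Delta/2$ is
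positive definite, so Eq.(\ref{cp}) holds for large $\Lambda$. The
expression in Eq.(\ref{uv}) equals $2\mu-1<0$, and Result 1 applies.

If $\Delta$ is not a multiple of $J$, there is a vector $u$ for which
$\Delta^Tu$ and $J^Tu$ are linearly independent. Otherwise every vector
would be an eigenvector of $(J^T)^{-1}\Delta^T$. We can then solve
$u^TJv=1$ and $u^T\Delta v=0$ for $v$. If $\Delta=(1-\kappa)J$ with
$0<\kappa<2$, any pair with $u^TJv=1$ satisfies Eq.(\ref{pair}). Finally, if
$\Delta=(1-\kappa)J$ with $|1-\kappa|\geq1$, then Eq.(\ref{ur}) is a convex
combination of Eq.(\ref{cp}) and its complex conjugate, and Result 2 applies
to every realization. For $X$ in $SL(4,r)$, the relation $XJX^T=\kappa J$
forces $\kappa=\pm1$. We thus arrive at the classification.

\medskip\noindent{\bf Result 3.} {\it An invertible linear transformation
$X$ of the phase space of $N$ oscillators has a realization with universal
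codes of every finite dimension, unless $XJX^T=\kappa J$ with $\kappa<0$ or
$\kappa\geq2$. In these exceptional cases, no realization has a universal
code of dimension two. In $SL(4,r)$, the only exceptions are the products of
time reversal with canonical transformations.}
\medskip

The group $SL(4,r)$ acts on the six-dimensional space of antisymmetric
matrices and preserves the Pfaffian, which has signature $(3,3)$. In this
$O(3,3)$ language, the canonical transformations leave the vector $J$ fixed,
and the exceptional ones reverse it.

As an example, let us take the transformation which Kim singled out. His
generator $G_3$ gives
$X={\rm diag}(e^{\eta/2},e^{\eta/2},e^{-\eta/2},e^{-\eta/2})$, with
$\eta>0$. We realize the expansion by a Bogoliubov transformation and the
contraction by a rotation, each with its own bath oscillator of mean
excitation $\bar n$. The two noise variances are
$(\bar n+1/2)(e^\eta-1)$ and $(\bar n+1/2)(1-e^{-\eta})$. By Result 2,
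universal codes of dimension two or more exist exactly when
\begin{equation}
2\bar n\,(e^\eta-1)<1 .
\end{equation}
At zero temperature, this holds for every $\eta$. The uncertainty principle
is respected at each stage, since both the coupling and the filter are
quantum operations.

\section{Lorentz Group for Oscillator Filters}\label{lorentz}

In polarization optics, the attenuator is a Lorentz boost, and in the
bilinear representation it multiplies the complex ratio $w$ of the two field
components by a positive number.\cite{kim96} The oscillator has a filter of
the same type, namely $g(z)\to g(tz)$. It acts on the squeezed state
$\exp(wz^2/2)$ by $w\to t^2w$. Mi\v{c}uda {\it et al.} placed such filters
before and after a lossy line.\cite{mic12} These filters preserve a certain
combination of gain and noise, and an invariant of this kind was used by
Fiur\'a\v{s}ek for Gaussian states.\cite{fiu10} We shall use them to carry a
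noisier coupling into the range of Result 1.

Let us consider one oscillator, with $\kappa=\det X>0$ and
$\mu=\sqrt{\det Y}\geq1/2$. We may assume that $X=\sqrt\kappa\,I$ and
$Y=\mu I$. This is a rotation with $\cos^2\theta=\lambda$, followed by a
Bogoliubov transformation of gain $G$, both at zero temperature, where
\begin{equation}
G=\mu+\frac{1+\kappa}{2}>1,\qquad\lambda=\frac{\kappa}{G}\leq1 .
\end{equation}
The rotation sends $g(z)$ to $g(\sqrt\lambda\,z+\sqrt{1-\lambda}\,y)$, with
a second bath variable $y$. With Eq.(\ref{amp}), we get
\begin{equation}
(Vg)(z,y,s)=G^{-1/2}e^{\alpha zs}\,g(\gamma z+\beta y),
\end{equation}
where $\alpha=\sqrt{1-1/G}$, $\beta=\sqrt{1-\lambda}$ and
$\gamma=\sqrt{\lambda/G}$. For a polynomial $f$, the inner product with $f$
amounts to applying $f^*(\partial_z)$ at $z=0$. Hence, for polynomials $f$
and $g$,
\begin{equation}\label{series}
T(f,g)=G^{-1/2}\sum_k\frac{\gamma^k}{k!}\,
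f^{*(k)}(\alpha s)\,g^{(k)}(\beta y).
\end{equation}

Suppose first that $\lambda<1$. In terms of the boosted polynomials
$\tilde f(s)=G^{-1/2}f^*(\alpha s)$ and $\tilde g(y)=g(\beta y)$, this
becomes
\begin{equation}
T(f,g)=e^{d\,\partial_s\partial_y}\,\tilde f(s)\tilde g(y),\qquad
d^2=\frac{\lambda}{(G-1)(1-\lambda)}
=\frac{\kappa}{\mu^2-(1-\kappa)^2/4}.
\end{equation}
Thus the set of finite arrays $\bigl(T(f_k,g_j)\bigr)$ obtainable from
polynomials depends only on $d$, and so does the space $\Es$. The same $d$
is obtained from any $0<\lambda'<1$ with
$G'=1+\lambda'/[d^2(1-\lambda')]$. The noise of this second coupling is
$\mu'=G'-(1+\lambda'G')/2$, which is less than $1/2$ exactly when
\begin{equation}
d^2>\frac{2-\lambda'}{1-\lambda'} .
\end{equation}
A small $\lambda'$ achieves this whenever $d^2>2$, that is, whenever
$\mu^2<(1+\kappa^2)/4$.

If $\lambda=1$, then Eq.(\ref{series}) reads
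$\sum_k(\gamma/\alpha)^k\tilde f^{(k)}(s)g^{(k)}(0)/k!$. A boost of $g$
absorbs $\gamma/\alpha$. The arrays are therefore the same for all $G>1$,
and we can compare with a gain $G'<2$, for which $\mu'<1/2$.

In both cases, Result 1 applies to the second coupling. Since polynomials
are dense in $\Hs$, its arrays are dense among all arrays of the same size
with entries in $\Es$. The same is then true for the original coupling.
Given a finite-dimensional subspace $C$ with orthonormal basis $c_j$, we use
the filter $B=\sum_j|g_j\rangle\langle c_j|$ before the coupling, and the
filter of Eq.(\ref{filter}) after it. For $\mu<1/2$, this construction works
directly from Result 1.

\medskip\noindent{\bf Result 4.} {\it Let $N=1$, $\kappa=\det X>0$ and
$\det Y<(1+\kappa^2)/4$. For every finite-dimensional subspace $C$ and every
linear map $L:C\to\Hs\otimes\Es$, there are filters $B_m$ and $F_m$ with
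$(F_m\otimes1)VB_m\psi\to L\psi$ for all $\psi\in C$.}
\medskip

This does not contradict Result 2, because the code now changes with the
accuracy. The two noise levels $1/2$ and $\sqrt{1+\kappa^2}/2$ also occur in
the work of Filippov and Ziman, who asked the different question of whether
some entanglement survives two such channels.\cite{fz14}

Let us return to two coupled oscillators in their ground state $\chi$. Its
reduced density matrices are thermal, so the vectors
$(\langle f|\otimes1)\chi$ are dense in the space of the second oscillator.
The vectors $g_j$ can therefore be prepared, to any accuracy, by a filter on
the first oscillator. Suppose that the second oscillator has been exposed to
a bath satisfying the conditions of Result 4. It follows that one filter on
each oscillator brings a single copy of this mixed state arbitrarily close
to any given pure state of the pair. In finite dimensions, this is
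impossible for a state of full rank and a maximally entangled
target.\cite{kent98,reg22}

Several restrictions remain. The codes come from Baire's theorem, and we
have given neither explicit wave functions nor a lower bound on the
probability of success. For several oscillators with a prescribed noise, the
impossibility has been proved only under Eq.(\ref{fact}), up to canonical
transformations. We do not know whether Eq.(\ref{ur}) alone is enough
outside the cases of Result 2. That result concerns universality, and does
not forbid the recovery of the signal alone at a higher noise level. We have
also not shown that the bound in Result 4 is the best possible. For optical
applications, the first task would be to find how fast the probability of
success must fall as the accuracy is improved.

\begin{thebibliography}{99}

\bibitem{kim96} Y. S. Kim, {\it Lorentz Group in Condensed Matter Physics},
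presented at the 4th International School on Theoretical Physics,
Zajaczkowo (1996).

\bibitem{hkn95} D. Han, Y. S. Kim, and M. E. Noz, J. Math. Phys. {\bf 36},
3940 (1995).

\bibitem{bw95} T. Br\"ocker and R. F. Werner, J. Math. Phys. {\bf 36}, 62
(1995).

\bibitem{dgl07} M. de Gosson and F. Luef, arXiv:quant-ph/0703061. These
authors apply Hardy's theorem to rescaled Wigner functions.

\bibitem{dmgh15} G. De Palma, A. Mari, V. Giovannetti, and A. S. Holevo,
arXiv:1502.01870.

\bibitem{cegh08} F. Caruso, J. Eisert, V. Giovannetti, and A. S. Holevo,
New J. Phys. {\bf 10}, 083030 (2008).

\bibitem{kn12} Y. S. Kim and M. E. Noz, Symmetry {\bf 4}, 626 (2012).

\bibitem{nfc09} J. Niset, J. Fiur\'a\v{s}ek, and N. J. Cerf, Phys. Rev.
Lett. {\bf 102}, 120501 (2009).

\bibitem{mic12} M. Mi\v{c}uda {\it et al.}, Phys. Rev. Lett. {\bf 109},
180503 (2012).

\bibitem{bla16} R. Blandino, N. Walk, A. P. Lund, and T. C. Ralph,
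arXiv:1408.6018.

\bibitem{gkp01} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A
{\bf 64}, 012310 (2001).

\bibitem{teo24} Y. S. Teo, S. U. Shringarpure, S. Cho, and H. Jeong,
arXiv:2411.11313.

\bibitem{shr26} S. U. Shringarpure {\it et al.}, arXiv:2605.24540.

\bibitem{rs61} H. Reeh and S. Schlieder, Nuovo Cimento {\bf 22}, 1051
(1961).

\bibitem{cli98} R. Clifton, D. V. Feldman, H. Halvorson, M. L. G. Redhead,
and A. Wilce, Phys. Rev. A {\bf 58}, 135 (1998).

\bibitem{har33} G. H. Hardy, J. London Math. Soc. {\bf 8}, 227 (1933).

\bibitem{cp83} M. Cowling and J. F. Price, in {\it Harmonic Analysis},
Lecture Notes in Mathematics {\bf 992} (Springer, Berlin, 1983), p. 443.

\bibitem{gar12} R. Garc\'{\i}a-Patr\'on, C. Navarrete-Benlloch, S. Lloyd,
J. H. Shapiro, and N. J. Cerf, Phys. Rev. Lett. {\bf 108}, 110505 (2012).

\bibitem{ando76} T. Ando, Acta Sci. Math. (Szeged) {\bf 38}, 253 (1976).

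\bibitem{barg61} V. Bargmann, Commun. Pure Appl. Math. {\bf 14}, 187 (1961).

\bibitem{fiu10} J. Fiur\'a\v{s}ek, arXiv:1011.0824.

\bibitem{fz14} S. N. Filippov and M. Ziman, arXiv:1405.1754.

\bibitem{kent98} A. Kent, Phys. Rev. Lett. {\bf 81}, 2839 (1998).

\bibitem{reg22} B. Regula, Phys. Rev. Lett. {\bf 128}, 110505 (2022).

\end{thebibliography}
\end{document}
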